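\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\qexp}{\operatorname{qexp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Short proofs of the quasi-exponent theorems]{Short proofs of the Etingof--Gelaki theorems on the quasi-exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof and Gelaki proved that the quasi-exponent of a finite-dimensional complex Hopf algebra is invariant under twisting, and that for a pointed Hopf algebra it equals the exponent of the group of grouplike elements. We prove both theorems at full strength, using only linear algebra and standard facts about the Drinfeld double. The pointed case follows by putting one matrix in triangular form. Twist invariance follows from a one-line identity that recovers the powers of the Drinfeld element $u$ from those of any invertible element of $Hu$.
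\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a finite-dimensional Hopf algebra over $\mathbb C$, with antipode $S$ and (finite) group of grouplike elements $G(H)$. Let $u$ be the Drinfeld element of the double $D(H)$. The \emph{quasi-exponent} $\qexp(H)$ is the least $n\ge1$ such that $u^n$ is unipotent. Such an $n$ always exists by \cite[Theorem 4.8]{EG99}, but we shall not use this.

The paper \cite{EG02} has two main results, its Theorems 4.6 and 3.3 (we use the numbering of the arXiv version). We prove both.

\begin{theorem}\label{A}
If $H$ is pointed, then $\qexp(H)=\exp G(H)$.
\end{theorem}

\begin{theorem}\label{B}
Let $J$ be a twist for $H$, and let $u^J$ be the Drinfeld element of $D(H^J)=D(H)^J$. For $n\ge1$, the element $u^n$ is unipotent if and only if $(u^J)^n$ is. Thus $\qexp(H^J)=\qexp(H)$. Moreover, for such $n$ we have $u^n=(u^J)^n$, and this element is central.
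\end{theorem}

\subsection*{Previous proofs}
In \cite{EG02}, Theorem \ref{A} is proved in three stages. First, $H$ is degenerated to $\operatorname{gr}H$. The spectrum of $u$ is constant in this family because it consists of roots of unity \cite[Theorem 4.8]{EG99}. Second, the quasi-exponent of a graded Hopf algebra is computed from the $R$-matrix modulo Jacobson radicals. Third, the order of $S^2$ is bounded, using Radford's theorem that $S$ has finite order \cite{R}. Li and Liu \cite{LL} extended Theorem \ref{A} to Hopf algebras whose coradical is a Hopf subalgebra. Their proof quotes the first two stages from \cite{EG02}.

One can avoid the degeneration by combining four known results. Put $e=\exp G(H)$. Taft and Wilson \cite{TW} show that $S^{2e}$ is unipotent, by analysing the first term of the coradical filtration and then climbing the filtration. Radford's theorem then gives $S^{2e}=\id$. Next, \cite[Proposition 2.3]{EG02} translates the problem into one about convolution powers. Finally, a map vanishing on the coradical is convolution nilpotent (see \cite[Lemma 2.3]{Sh}). This is the shortest route we know from the existing literature.

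The proof of Theorem \ref{B} in \cite{EG02} uses Radford's theorem and a coproduct formula for $u^Ju^{-1}$ to show that $u^n$ and $(u^J)^n$ differ by a grouplike element. It then eliminates that element by passing to twisted powers of the $R$-matrix. Etingof \cite[Proposition 6.1]{E} gave a categorical description of $\qexp$, which yields a second proof of twist invariance. It uses Jordan decomposition, the description of the grouplike elements of $D(H)$, and an extension of the same elimination argument.

\subsection*{What is new}
The theorems are due to Etingof and Gelaki. The contribution here is the following two proofs.

For Theorem \ref{A}, we triangularize the regular representation of $H^*$. This one basis shows both that $S^{2e}$ is unipotent and that multiplication by $u$ is block triangular with explicit diagonal blocks. The proof uses none of the four results listed above. It also needs no coradical filtration, grading or degeneration, and no prior information about the eigenvalues of $u$.

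For Theorem \ref{B}, we prove a more general fact: if $v$ is \emph{any} invertible element of $Hu$ and $v^n$ is unipotent, then $u^n$ is unipotent (Lemma \ref{coset}). This gives $\qexp(H^J)=\qexp(H)$ with no coproduct computation and no information about the order of $S$. The equality $u^n=(u^J)^n$ then follows from uniqueness of unipotent roots.

Some ingredients are old. Computing $S^2$ modulo lower terms, as in Step 1 of Section \ref{secA}, is the idea of \cite{TW} and \cite[Theorem 4.4]{EG02}. Matrices of coefficients are a standard tool, used for instance in \cite{LL}. The case $g=1$ of Lemma \ref{eval} corresponds to the use of $\id\ot\varepsilon$ in \cite[Proposition 3.2]{EG02}. Formula \eqref{v} and the twist invariance of $S(u)u$ are known (see \cite[\S3]{EG02} and \cite[\S4]{E}). All of these are proved below where they are needed.

\section{The double}\label{prelim}

We cite only the following three standard facts. For the first two, see \cite{D} and \cite[Chapter 10]{M}. Theorem \ref{A} uses only (D1).

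\smallskip
\noindent\textbf{(D1)} The double $D=D(H)$ contains $H$ and $H^{*\mathrm{cop}}$ as Hopf subalgebras, and multiplication $H^*\ot H\to D$ is bijective. The product on $H^*$ is convolution, and the antipode of $D$ acts on $H^*$ by $f\mapsto f\circ S^{-1}$. The double is quasitriangular with $R=\sum_\alpha h_\alpha\ot h^\alpha$, where $(h_\alpha)$ and $(h^\alpha)$ are dual bases of $H$ and $H^*$. Its Drinfeld element $u$ is invertible, and
\[
u=\sum_\alpha S(h^\alpha)h_\alpha,\qquad uxu^{-1}=S^2(x)\quad(x\in D).
\]
In particular $uH=Hu$, and $u$ commutes with $G(H)$.

\smallskip
\noindent\textbf{(D2)} The element $z=S(u)u$ is central, and $uS(u)^{-1}=z^{-1}u^2$ is grouplike.

\smallskip
\noindent\textbf{(D3)} A \emph{twist} is an invertible $J=\sum_s x_s\ot y_s\in H\ot H$ such that
\[
(\Delta\ot\id)(J)(J\ot1)=(\id\ot\Delta)(J)(1\ot J),\qquad
(\varepsilon\ot\id)(J)=(\id\ot\varepsilon)(J)=1.
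\]
The element $Q=\sum_sS(x_s)y_s$ is invertible in $H$. The formulas
\[
\Delta^J(x)=J^{-1}\Delta(x)J,\qquad S^J(x)=Q^{-1}S(x)Q
\]
define Hopf algebras $H^J\subset D^J$ on the algebras $H\subset D$. With the $R$-matrix $R^J=J_{21}^{-1}RJ$, the Hopf algebra $D^J$ is the double of its Hopf subalgebra $H^J$ \cite[Proposition 3.2]{EG99}. This is the identification used to state Theorem \ref{B}.

\smallskip
From linear algebra, recall that inverses and tensor products of unipotent elements are unipotent. Also, if $x$ is unipotent and $r\ge1$, then
\begin{equation}\label{root}
x=\exp\bigl(\tfrac1r\log(x^r)\bigr),
\end{equation}
where both series are finite. In particular, a unipotent element of finite order is $1$.

\begin{lemma}\label{eval}
For $g\in G(H)$, define a right $H$-linear map $q_g:D\to H$ by $q_g(fh)=f(g)h$ for $f\in H^*$ and $h\in H$. Then $q_g(u^k)=g^{-k}$ for all $k\ge0$. Consequently, if $u^n$ is unipotent, then $g^n=1$.
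\end{lemma}

\begin{proof}
Evaluation at $g$ is multiplicative on $H^*$, so $q_g(fx)=f(g)q_g(x)$ for $f\in H^*$ and $x\in D$. Hence
\[
q_g(u^{k+1})=\sum_\alpha h^\alpha(g^{-1})\,q_g(h_\alpha u^k)
=q_g(g^{-1}u^k)=q_g(u^kg^{-1})=q_g(u^k)g^{-1}.
\]
Since $q_g(1)=1$, the formula follows. Applying $q_g$ to $(u^n-1)^N=0$ gives $(g^{-n}-1)^N=0$. As $g$ has finite order, $g^n=1$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{secA}

Put $G=G(H)$ and $e=\exp G$. By Lemma \ref{eval}, it suffices to show that $u^e$ is unipotent.

To say that $H$ is pointed means that all simple $H^*$-modules are one-dimensional. A composition series of the right regular module therefore gives a basis $f_1,\dots,f_d$ of $H^*$ in which right multiplication is triangular. The matrix entries are linear functions on $H^*$, that is, elements $c_{ij}\in H$:
\begin{equation}\label{tri}
f_if=\sum_{j\ge i}f(c_{ij})f_j\qquad(f\in H^*).
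\end{equation}
The $c_{ij}$ span $H$, since any $f$ vanishing on all of them satisfies $H^*f=0$ and so is zero. The associativity and unit axioms of $H^*$ give
\[
\Delta(c_{ij})=\sum_{i\le k\le j}c_{ik}\ot c_{kj},\qquad \varepsilon(c_{ij})=\delta_{ij}.
\]
In particular, $g_i:=c_{ii}$ lies in $G$.

\smallskip
\noindent\emph{Step 1: the algebra automorphism $\sigma=S^{2e}$ of $H$ is unipotent.}
Let $K=\bigcup_N\ker(\sigma-\id)^N$. This subspace contains $G$ and is stable under $S$. It is a subalgebra, because $\sigma\ot\sigma$ is unipotent on $K\ot K$ and multiplication intertwines $\sigma\ot\sigma$ with $\sigma$. So congruences modulo $K$ are preserved by $S$, and by multiplication on either side by elements of $G$.

We show that $c=c_{ij}$ lies in $K$ by induction on $j-i$. For $j=i$ we have $c\in G$. For $j>i$, the antipode axiom and the induction hypothesis give
\[
0=\sum_{i\le k\le j}S(c_{ik})c_{kj}\equiv g_i^{-1}c+S(c)g_j\pmod K.
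\]
Thus $S(c)\equiv-g_i^{-1}cg_j^{-1}$. Applying $S$, we get
\[
S^2(c)\equiv-g_jS(c)g_i\equiv acb,\qquad\text{where } a=g_jg_i^{-1},\quad b=g_j^{-1}g_i.
\]
Since $S^2$ fixes $a,b\in G$, iteration gives $\sigma(c)\equiv a^ecb^e=c$. So $(\sigma-\id)c\in K$, and hence $c\in K$ by the definition of $K$. Therefore $K=H$.

\smallskip
\noindent\emph{Step 2: $u^e$ is unipotent.}
By (D1) and \eqref{tri},
\[
f_iu=\sum_{j\ge i}\sum_\alpha h^\alpha(S^{-1}c_{ij})\,f_jh_\alpha=\sum_{j\ge i}f_jS^{-1}(c_{ij}).
\]
For $h\in H$ we have $hu=uS^{-2}(h)$, so
\[
(f_ih)u=\sum_{j\ge i}f_j\,S^{-1}(c_{ij})S^{-2}(h).
\]
Thus right multiplication by $u$ on $D=\bigoplus_if_iH$ is block triangular, with diagonal blocks $h\mapsto g_i^{-1}S^{-2}(h)$. The $e$-th power of such a block is
\[
h\mapsto g_i^{-e}S^{-2e}(h)=\sigma^{-1}(h),
\]
which is unipotent by Step 1. Hence right multiplication by $u^e$ is unipotent, and so is $u^e$. \qed

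\section{Proof of Theorem \ref{B}}\label{secB}

Now $H$ is any finite-dimensional Hopf algebra.

\begin{lemma}\label{coset}
Let $v\in Hu$ be invertible in $D$. If $v^n$ is unipotent, then so is $u^n$.
\end{lemma}

\begin{proof}
Let $k\ge0$. Since $Hu=uH$, we have $v^k=u^kw_k$ for some $w_k\in H$. Lemma \ref{eval} with $g=1$ gives $q_1(v^k)=w_k$. Therefore
\[
u^{-k}=q_1(v^k)\,v^{-k}.
\]
So the linear map $\pi:D\ot D\to D$, $x\ot y\mapsto q_1(x)y$, sends $(v\ot v^{-1})^k$ to $u^{-k}$ for every $k\ge0$. If $v^n$ is unipotent, then so is $v^n\ot v^{-n}$, and for large $N$
\[
(u^{-n}-1)^N=\pi\bigl((v^n\ot v^{-n}-1\ot1)^N\bigr)=0.\qedhere
\]
\end{proof}

\noindent\emph{Invariance of the quasi-exponent.}
Put $v=u^J$, and write $J^{-1}=\sum_tx'_t\ot y'_t$. Then $R^J=\sum y'_th_\alpha x_s\ot x'_th^\alpha y_s$, so
\[
v=\sum_{s,t,\alpha} S^J(x'_th^\alpha y_s)\,y'_th_\alpha x_s
=Q^{-1}\sum_{s,\alpha}S(y_s)S(h^\alpha)\Bigl(\sum_tS(x'_t)Qy'_t\Bigr)h_\alpha x_s.
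\]
The inner sum is $\sum_{s,t}S(x_sx'_t)y_sy'_t$, which equals $1$ because $JJ^{-1}=1\ot1$. Using $ux_s=S^2(x_s)u$, we obtain
\begin{equation}\label{v}
v=Q^{-1}\sum_sS(y_s)ux_s=Q^{-1}S(Q)u.
\end{equation}
Hence $v\in Hu$ and $u\in Hv$. By Lemma \ref{coset} for $H$, if $v^n$ is unipotent then so is $u^n$. The same lemma for $H^J$, whose double has Drinfeld element $v$, gives the converse.

\smallskip
\noindent\emph{Equality of the powers.}
Applying $S$ to $uS^{-1}(Q)=S(Q)u$ gives $QS(u)=S(u)S^2(Q)$. Together with \eqref{v}, this yields
\[
S^J(v)=Q^{-1}S(u)S^2(Q)S(Q)^{-1}Q=S(u)S(Q)^{-1}Q.
\]
Thus $S^J(v)v=S(u)u=z$. By (D2), the elements $z^{-1}u^2$ and $z^{-1}v^2$ are grouplike in $D$ and $D^J$ respectively, so both have finite order. As $z$ is central, there is $r\ge1$ with $u^{2r}=z^r=v^{2r}$. If $u^n$ and $v^n$ are unipotent, then \eqref{root} gives
\[
u^n=\exp\bigl(\tfrac1{2r}\log(z^{rn})\bigr)=v^n.
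\]
This is a polynomial in $z$, so it is central. \qed

\medskip
The principal consequences drawn in \cite{EG02} (Theorem 4.4 and Corollary 4.7 there) follow at once.

\begin{corollary}
Let $H$ be pointed and $e=\exp G(H)$. Then $S^{2e}=\id$, and $g^e=1$ for every twist $J$ and every $g\in G(H^J)$.
\end{corollary}

\begin{proof}
By Theorems \ref{A} and \ref{B}, the element $u^e=(u^J)^e$ is central and unipotent. The first claim follows because $S^{2e}$ is conjugation by $u^e$. The second is Lemma \ref{eval} for $H^J$.
\end{proof}

\end{document}
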